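\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ben}{\mathbb N}
\newcommand{\bez}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Partition regularity]{A short proof of partition regularity\\ without the columns property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system of homogeneous linear equations is \emph{partition regular} if every
finite colouring of the natural numbers admits a monochromatic solution.
For finite systems this is equivalent to Rado's \emph{columns property}.
Barber, Hindman, Leader and Strauss showed that the equivalence fails badly for
infinite systems: one such system can be solved in every central set, although
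no non-empty set of its columns sums to zero.

We give a short proof of their theorem, including the refinement in which all
the variables take different values. The original proof combines a structure
theorem for iterated sumsets of dense sets with the central sets version of
Rado's theorem. We replace both by elementary observations about one auxiliary
colouring.
\end{abstract}

\maketitle

\section{Introduction}

Write $\ben=\{1,2,\ldots\}$ and $\omega=\ben\cup\{0\}$. Consider a finite or
countably infinite rational matrix $A$, each row of which has finitely many
non-zero entries. The matrix, or the system $A\vec x=\vec 0$, is called
\emph{partition regular} if, however $\ben$ is finitely coloured, the system has
a solution with all its entries in one colour class. The theorems of Schur
\cite{S} and van der Waerden \cite{W} supply the classical finite examples.
Rado \cite{R} proved that a finite matrix is partition regular exactly when it
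has the following property.

\begin{definition}
A matrix has the \emph{columns property} if its columns can be divided into a
finite or infinite sequence of non-empty blocks $I_0,I_1,\ldots$ such that
\begin{enumerate}
\item the columns in $I_0$ sum to $\vec 0$, and
\item for each $t\geq1$, the sum of the columns in $I_t$ is a rational linear
combination of the columns in earlier blocks.
\end{enumerate}
Infinite sums are allowed, and are evaluated one row at a time.
\end{definition}

No characterisation is known for infinite matrices. The early examples of
infinite partition regular systems, beginning with Hindman's Finite Sums Theorem
\cite{H}, all have the columns property. Barber, Hindman, Leader and Strauss
\cite[Theorem 2.1]{BHLS} found the first that does not, namely
\begin{equation}\label{system}
2x_n+x_{2^n}+x_{2^n+1}+\cdots+x_{2^{n+1}-1}=y_n,\qquad n\in\omega.
\end{equation}
They proved that it has a solution in every \emph{central} set, and even a
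solution with distinct entries \cite[Corollary 3.8]{BHLS}. Our purpose is to
give a simpler proof of these two results. Central sets are defined in
Section~\ref{seclemma}. Until then it is enough to know that they are non-empty
and that every finite colouring of $\ben$ has a central colour class.

For a set $C$ of integers, let $kC$ be the $k$-fold sumset $C+\cdots+C$, and let
$m\cdot C=\{mx:x\in C\}$. Given $x_n$, equation $n$ of \eqref{system} can be
completed in $C$ precisely when $2x_n\in C-2^nC$. The proof in \cite{BHLS} has
two ingredients.
\begin{itemize}
\item If $C$ is central, then for some $m\in\ben$ the set $C-kC$ contains
$m\cdot\bez$ for all large $k$ \cite[Lemma 1.4]{BHLS}. This is obtained from an
invariant density and a series of lemmas on the stabilisation of iterated
sumsets. It deals with all but finitely many equations.
\item Every finite partition regular system can be solved in every central set
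\cite[Theorem 15.16(b)]{HS}. With Rado's theorem, this deals with the remaining
equations.
\end{itemize}
The method comes from Barber, Hindman and Leader \cite{BHL}, who built on work of
Stewart and Tijdeman \cite{ST}; see also Barber \cite{B}. We keep its division
into early and late equations, but need neither ingredient. The following lemma
does the work of both.

\begin{lemma}\label{key}
Let $C\subseteq\ben$ be central.
\begin{enumerate}
\item There are a central set $B\subseteq C$ and $K\in\ben$ such that
$2\cdot B\subseteq B-kB$ for every $k\geq K$.
\item For each $k\in\ben$ there is a central set $D\subseteq C$ such that
$2\cdot D\subseteq C-kC$.
\end{enumerate}
\end{lemma}

The main new idea is to let $x$ serve as its own summand. The pigeonhole
principle gives $2jx=y-z$ with $y,z\in B$ and with $j$ bounded independently of
$x$. For $x\in B$, the identity
\[
2x+\underbrace{x+\cdots+x}_{2j-2}+z=y
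\]
then puts $2x$ in $B-(2j-1)B$, and further summands are easily added. The
pigeonhole step itself is the familiar recurrence argument for difference sets,
as in Furstenberg's book \cite{F}.

In Section~\ref{secmain} we deduce the theorem from Lemma~\ref{key}. In
Section~\ref{seclemma} we prove the lemma, starting from the definition of a
central set, and then obtain distinct entries.

\section{A partition regular system without the columns property}\label{secmain}

We first recall why no non-empty set $J$ of columns of \eqref{system} sums to
$\vec 0$. In row $n$ the coefficient of $x_n$ is $2$, and the only negative
entry is the coefficient $-1$ of $y_n$. So if $J$ contains the column of some
$x_n$, then its sum is positive in row $n$. Otherwise $J$ contains the column of
some $y_n$, and its sum is $-1$ in row $n$.

\begin{theorem}[Barber, Hindman, Leader and Strauss]\label{main}
Every central set $C\subseteq\ben$ contains a solution to \eqref{system}.
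Consequently \eqref{system} is partition regular.
\end{theorem}

\begin{proof}
Take $B$ and $K$ from Lemma~\ref{key}(1), and put $C_n=B$ for all $n\geq K$. For
$n=K-1,K-2,\ldots,0$ in turn, apply Lemma~\ref{key}(2) to $C_{n+1}$ with
$k=2^n$, and call the resulting central set $C_n$. Then
$C_0\subseteq C_1\subseteq\cdots\subseteq C$, and
\begin{equation}\label{chain}
2\cdot C_n\subseteq C_{n+1}-2^nC_{n+1}\qquad\text{for every }n\in\omega.
\end{equation}

Pick $x_0\in C_0$. At stage $n=0,1,2,\ldots$ we choose
$x_{2^n},\ldots,x_{2^{n+1}-1}$ and $y_n$, all in $C_{n+1}$. Since $n<2^n$, the
value of $x_n$ was fixed either at the outset or at an earlier stage, and so
$x_n\in C_n$. By \eqref{chain}, the choice at stage $n$ can therefore be made so
that equation $n$ holds. Each variable is assigned exactly once, so this gives a
solution.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{seclemma}

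We use only the basic algebra of $\beta\ben$, the compact space of ultrafilters
on $\ben$, for which see \cite[Chapters 1--4]{HS}. Its basic open sets are the
sets $\{q:S\in q\}$ with $S\subseteq\ben$, and each integer in $\ben$ is
identified with its principal ultrafilter. Write $-x+S=\{w\in\ben:x+w\in S\}$.
The rule
\[
S\in u+q\iff\{x\in\ben:-x+S\in q\}\in u
\]
makes $\beta\ben$ a semigroup in which each map $u\mapsto u+q$ is continuous. An
idempotent $p=p+p$ is \emph{minimal} if it lies in a minimal left ideal, and a
set is \emph{central} if it belongs to a minimal idempotent. Minimal idempotents
exist, so every finite colouring has a central class. No principal ultrafilter
is idempotent, so every member of an idempotent is infinite.

The next lemma is textbook material \cite[Lemma 4.14 and Theorem 4.39]{HS}. We
include the proof for completeness.

\begin{lemma}\label{standard}
Let $p$ be a minimal idempotent, let $S\in p$, and put
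$S^\star=\{x\in S:-x+S\in p\}$.
\begin{enumerate}
\item[(a)] $S^\star\in p$, and $-x+S^\star\in p$ for every $x\in S^\star$.
\item[(b)] There is $r\in\ben$ such that for every $s\in\ben$ we have
$-(s+i)+S\in p$ for some $i\in\{1,\ldots,r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $S\in p=p+p$, we have $S^\star\in p$. For $x\in S^\star$, the same
reasoning applied to $-x+S$ gives $-x+S^\star=(-x+S)^\star\in p$.

(b) Let $L$ be a minimal left ideal containing $p$. For each $q\in L$ we have
$L=\beta\ben+q$. Hence $L$ is compact, and $p=u+q$ for some $u$, so that
$-i+S\in q$ for some $i\in\ben$. By compactness there is a bound $i\leq r$ that
serves for all $q\in L$. Now take $q=s+p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Choose a minimal idempotent $p$ containing $C$, and let $B=C^\star\in p$. For
$y\in B$, Lemma~\ref{standard}(a) provides some $w\in B\cap(-y+B)$, and then
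$y=(y+w)-w$. Thus $B\subseteq B-B$, and so
\begin{equation}\label{pad}
B-B\subseteq B-2B\subseteq B-3B\subseteq\cdots.
\end{equation}
By Lemma~\ref{standard}(b) there is a colouring $\chi:\ben\to\{1,\ldots,r\}$
such that $-(2s+\chi(s))+B\in p$ for every $s$. Any two of these sets have a
common element, so
\begin{equation}\label{colour}
\chi(s)=\chi(t)\quad\Longrightarrow\quad 2(t-s)\in B-B.
\end{equation}

(1) Let $x\in B$. Two of the numbers $x,2x,\ldots,(r+1)x$ have the same colour,
so \eqref{colour} gives $2jx\in B-B$ for some $j\in\{1,\ldots,r\}$. Subtracting
$2j-2$ copies of $x$, we get $2x\in B-(2j-1)B$. By \eqref{pad}, $2x\in B-kB$ for
all $k\geq 2r$. So we may take $K=2r$.

(2) Some colour class $E$ of $\chi$ belongs to $p$. Put $D=C\cap E^\star\in p$.
For $x\in D$, pick $s\in E\cap(-x+E)$. Then $\chi(s)=\chi(s+x)$, so
\eqref{colour} and \eqref{pad} give $2x\in B-B\subseteq B-kB\subseteq C-kC$.
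\end{proof}

This completes the proof of Theorem~\ref{main}. To make the entries distinct we
shift the summands, as is done in \cite[Corollary 3.8]{BHLS}.

\begin{corollary}\label{distinct}
Every central set contains a solution to \eqref{system} whose entries are all
distinct.
\end{corollary}

\begin{proof}
Consider stage $n$ in the proof of Theorem~\ref{main}, and let $k=2^n$. In both
parts of Lemma~\ref{key}, the representation of $2x$ was found inside a starred
set. So there are a minimal idempotent $p$, a set $B=S^\star\subseteq C_{n+1}$
with $S\in p$, and $z_1,\ldots,z_k,y\in B$ such that
\[
2x_n+z_1+\cdots+z_k=y.
\]
For $i=1,\ldots,k$ in turn, add to both $z_i$ and the current $y$ an element of
$(-z_i+B)\cap(-y+B)$. This preserves the equation and keeps both numbers in $B$.
The intersection belongs to $p$, so it is infinite, and we can make the new
$z_i$ larger than $z_1,\ldots,z_{i-1}$ and than every value fixed before stage
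$n$. The final $y$ exceeds every $z_i$. Using these values at each stage gives a
solution with $x_0<x_1<y_0<x_2<x_3<y_1<\cdots$.
\end{proof}

We end with two remarks, neither of which is needed above.

\begin{remark}
The same idea gives a quick proof of \cite[Lemma 1.4]{BHLS}. Let $C$ belong to a
minimal idempotent $p$, and pick $m\in C^\star$. Some residue class $E$ modulo
$m$ lies in $p$, and $E^\star\subseteq E-E$, so $m\cdot\ben\in p$. Hence
$B=C^\star\cap m\cdot\ben$ lies in $p$, as does $-b+B$ for each $b\in B$, and so
\eqref{pad} holds. By Lemma~\ref{standard}(b) and symmetry, the set
$B-B\subseteq m\cdot\bez$ has bounded gaps in $\bez$. So there is $K$ such that
every $t\in m\cdot\bez$ satisfies $t+jm\in B-B$ for some $j$ with $0\leq j<K$.
Since $m\in B$, we get $t\in B-(j+1)B\subseteq C-kC$ for all $k\geq K$.
\end{remark}

\begin{remark}
If only partition regularity is wanted, Ramsey's theorem can replace the
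ultrafilters. Call a set \emph{dense} if it has positive upper density.
Following \cite{F}, call $H\subseteq\ben$ a \emph{$\Delta^*$ set} if every
infinite subset of $\ben$ has elements $s<t$ with $t-s\in H$. By Ramsey's
theorem, $\Delta^*$ sets are closed under finite intersections. They are also
dense, because a set of density zero misses arbitrarily long intervals, and
hence misses all the differences of a suitable increasing sequence. Call $C$
\emph{large} if $C\cap H$ is dense for every $\Delta^*$ set $H$. The two facts
just noted show that every finite colouring has a large class, and that the
intersection of a large set with a $\Delta^*$ set is large. It is therefore
enough to prove Lemma~\ref{key} with `large' in place of `central'.

If $S$ has upper density $\delta>0$ and $r\geq1/\delta$, then among any $r+1$
translates of $S$ some two have dense intersection. In particular
$H(S,c)=\{w\in\ben:cw\in S-S\}$ is a $\Delta^*$ set for each $c\in\ben$. For
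(2), take $D=C\cap H(C,k+1)$, and subtract $k-1$ copies of $x$ from $(k+1)x$.
For (1), take $B=C$ and $K=2r$, with $r$ as above for the set $C$. Given
$x\in C$ and $k\geq K$, choose $j\in\{1,\ldots,r\}$ such that
$S=C\cap(-2jx+C)$ is dense, and put $c=k-2j+1$. Choose $w\in C\cap H(S,c)$, and
then $z$ with $z,z+cw\in S$. Now $2x+(2j-2)x+cw+z\in C$. The terms after $2x$
make up $(2j-2)+c+1=k$ summands from $C$, so $2x\in C-kC$.
\end{remark}

\end{document}
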